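# A Short Proof of Singularity Transfer in Critical Composition Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota and Salvy showed that moving $3/2$-singularities pass through the critical composition schemes that link families of planar maps. Their main theorem states that sixteen generating functions, counting faces or patterns in such families, are algebraic and have a singularity of this kind. We give a simpler proof. The transfer follows, in any number of variables, from one square root and one application of the inverse function theorem. Two classical decompositions then handle the face counts in all the families, and polygon and pattern counts follow by substitution.

## 1 Introduction

Replacing the atoms of one combinatorial class by the objects of another leads to a composition $F(G(z))$ of generating functions. The scheme is *critical* if $G$ reaches the singularity of $F$ exactly at its own singularity. Planar maps provide the standard examples. Tutte's block decomposition [13] relates the series $M_1$ of all maps to the series $M_4$ of 2-connected maps by
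$$M_1(z)=M_4\big(z(1+M_1(z))^2\big),$$
and Banderier, Flajolet, Schaeffer and Soria [1] analysed a list of such schemes together.

When further variables $x$ mark faces or patterns, one expects a *moving $3/2$-singularity* $g+h\,(\rho(x)-z)^{3/2}$. Such expansions underlie the central limit theorems for face degrees [4, 8], for polygons [7] and for patterns with a simple boundary [6]. Hainzl [12] treats more general patterns by the method of moments.

Drmota and Salvy [9] proposed to carry these expansions from one family to another. Their main theorem [9, Theorem 4] concerns sixteen series, and its analytic tool is an inversion theorem for two singular functions [9, Theorem 15]. (We quote the arXiv version throughout.) The tool is proved by Weierstrass preparation, a discriminant computation and two successive inversions. It is then applied to the block, loop, bridge and parallel-edge decompositions, starting from known expansions for faces, polygons and patterns.

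**Results.** We prove the main theorem of [9] for all sixteen series (Theorem 2). There are three simplifications.

1. In the variable $s=\sqrt{\rho(x)-z}$, the required form of expansion just says that there is no term linear in $s$. The substitution in a composition scheme is tangent to the identity in suitable coordinates, so it preserves this condition (Theorem 6).
2. The block decomposition can be used in both directions. This makes the loop and bridge decompositions unnecessary (Table 1).
3. Polygon and pattern series are face series in other variables, so they need no input of their own.

| Family | Series | Obtained from | Decomposition |
|---|---|---|---|
| All; bipartite | $M_1$; $B_1$ | starting point | |
| 2-connected | $M_4$; $B_4$ | $M_1$; $B_1$ | blocks |
| Loopless | $M_{2l}$ | $M_4$ without the loop | blocks, reversed |
| Bridgeless | $M_{2b}$; $B_3$ | $M_4$; $B_4$, without the link | blocks, reversed |
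| Simple | $M_3$; $B_2$ | $M_{2l}$; $B_1$ | parallel edges |
| 2-connected simple | $M_5$; $B_5$ | $M_4$ without the loop; $B_4$ | parallel edges |

*Table 1. The families, in the notation of [9], and the order of the proof. The letter $B$ denotes the bipartite version. The loop and the link are the two maps with one edge.*

We also recover the two-variable inversion theorem. Its printed statement needs a correction, and we prove it in every case in which it is true (Corollary 7 and Remark 8). The central limit theorems in [9] involve additional hypotheses, on $\rho'(1)$ and on the rest of the circle of convergence. These belong to neither theorem, and we do not discuss them.

Several ingredients are borrowed. Taking a root as local parameter is the classical way to invert Puiseux series; see [11] for the history. Singular expansions were transferred through a single implicit equation in [5, Theorem 6.7]. The decompositions are classical [1, 13], and their weighted forms follow [8, 9]. Replacing marked patterns by faces is an idea of [6].

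**Plan of the paper.** Section 2 fixes the notation and states the main theorem. Section 3 contains the combinatorial identities and Section 4 the transfer. Section 5 combines them. The appendix derives the starting point, which [9] quotes from the literature, from a known exact formula.

## 2 Preliminaries

### 2.1 Singularity notions

Let $w$ be analytic at $p_0\in\mathbb C^n$, with $w(p_0)=0$ and $dw(p_0)\ne0$. Complete $w$ to local coordinates $(w,\xi)$ centred at $p_0$, and put $w=s^2$. Let $\mathcal O_w$ be the set of functions $g+h\,w^{3/2}$ with $g,h$ analytic at $p_0$. We regard them as analytic functions of $(s,\xi)$. Separating even and odd powers of $s$ shows that, for $\varphi$ analytic in $(s,\xi)$,
$$\varphi\in\mathcal O_w\iff \partial_s\varphi(0,\xi)\equiv0. \tag{1}$$
Hence an analytic function of elements of $\mathcal O_w$ lies in $\mathcal O_w$. Multiplying $w$ by a *unit* (a non-vanishing analytic function) does not change $\mathcal O_w$. The first derivatives of $g+hw^{3/2}$ extend continuously to $w=0$, where they equal those of $g$.

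Now let $x=(x_1,\dots,x_d)$ and $\mathbf 1=(1,\dots,1)$. For $\rho(x)$ analytic at $\mathbf 1$ with $\rho_0=\rho(\mathbf 1)>0$, put $I_\rho=[0,\rho_0]\times\{\mathbf 1\}$. Let $\mathcal A_\rho$ be the set of series $\varphi\in\mathbb Q[x][[z]]$ that

- are algebraic over $\mathbb Q(z,x)$,
- continue analytically from $(0,\mathbf 1)$ along $I_\rho$, its endpoint excluded, and
- agree near that endpoint with an element $g+h\,(\rho(x)-z)^{3/2}$ of $\mathcal O_{\rho(x)-z}$.

This is a ring containing $\mathbb Q[z,x]$. It contains $1/\varphi$ whenever $\varphi=1+O(z)$ lies in $\mathcal A_\rho$ and has no zero on $I_\rho$.

If moreover $h(\rho_0,\mathbf 1)\ne0$, then $\varphi$ has a *moving $3/2$-singularity* as defined in [9]. (Writing $z-\rho(x)$ instead changes $h$ by a constant factor.) Differentiating twice gives
$$h(\rho_0,\mathbf 1)\neq0\iff \partial_z^2\varphi(z,\mathbf 1)\text{ is unbounded as }z\uparrow\rho_0. \tag{2}$$
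If $\varphi(z,\mathbf 1)$ has non-negative coefficients, it converges on $[0,\rho_0)$ by Pringsheim's theorem. So $\rho_0$ is its radius of convergence when $h(\rho_0,\mathbf 1)\ne0$.

### 2.2 Families of maps

Maps are planar and rooted, and have at least one edge. The *root degree* is the degree of the root face. A map is *2-connected* if its edges cannot be split into two non-empty sets that meet in exactly one vertex. In particular, the loop and the link are 2-connected. A *block* is a maximal 2-connected submap.

We use three standard facts:

- a map is 2-connected if and only if no face has two corners at the same vertex;
- a map is bipartite if and only if all its faces have even degree;
- an edge is a bridge if and only if it has the same face on both sides.

Each of the properties loopless, bridgeless, simple and bipartite holds for a map exactly when it holds for all its blocks. We denote a family and its series by the same letter.

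### 2.3 Counting faces and patterns

Fix $d\ge2$ and set $x_\ell=1$ for $\ell>d$. In the series $F(z,x)$ of a family, $z$ marks edges and $x_\ell$ marks non-root faces of degree $\ell$. Let $F_k(z,x)$ be the part with root degree $k$.

A *pure $\ell$-gon* is a face bounded by a cycle of length $\ell$. In the series $\widehat F(z,x)$, the variable $x_\ell$ marks only non-root pure $\ell$-gons. For a 2-connected family, $\widehat F=F$.

Let $\mathfrak p$ be a map with *simple boundary*, that is, whose root face is a pure polygon. An *occurrence* of $\mathfrak p$ in a map is a disc bounded by a cycle, not containing the root face, whose content is an unrooted copy of $\mathfrak p$ with its root face removed. The pattern is *necessarily non-self-intersecting* if distinct occurrences never share a face. In $F^{\mathfrak p}(z,x_{\mathfrak p})$, the variable $x_{\mathfrak p}$ marks occurrences.

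Call a family *good* if $F,F_1,\dots,F_d$ lie in a common ring $\mathcal A_\rho$ and $F$ has a moving $3/2$-singularity.

**Proposition 1.** *The families $M_1$ and $B_1$ are good.*

This is the input that [9] takes from [4]. Since we need algebraicity and the series $F_k$ explicitly, we verify it in the appendix.

**Theorem 2.** *Let $F$ be a family of Table 1 and $L$ a finite set of positive integers. The following series are algebraic and have a moving $3/2$-singularity:*

1. *the series of $F$ that jointly marks the non-root faces of each degree $\ell\in L$;*
2. *the series of $F$ that jointly marks the non-root pure $\ell$-gons, $\ell\in L$;*
3. *the series $F^{\mathfrak p}$, if $F$ is one of $M_1,M_{2l},M_{2b},M_4,B_1,B_3,B_4$ and $\mathfrak p$ is a necessarily non-self-intersecting pattern with simple boundary.*

Theorem 4 of [9] consists of part 1 for the nine families other than $M_1,B_1$, part 2 for $M_3,B_2$, and part 3 for $M_{2l},M_{2b},M_4,B_3,B_4$.

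## 3 Combinatorics of the composition schemes

### 3.1 Blocks

Let $K$ be a family of 2-connected maps that is closed under rerooting. Let $F$ consist of the maps whose blocks all lie in $K$. Put $N(t)=1+\sum_kF_kt^k$ and $N=N(1)=1+F$. Define, for $\ell\le d$,
$$\hat x_\ell=1+\sum_{j=0}^{d-\ell}(x_{\ell+j}-1)\,[t^j]N(t)^\ell,\qquad \tilde x_\ell=1+\frac{\hat x_\ell-1}{N^\ell},\qquad \tilde z=zN^2. \tag{3}$$

**Lemma 3.** *We have $F(z,x)=K(\tilde z,\tilde x)=\widehat F(z,\hat x)$ and*
$$F_k(z,x)=\sum_{m=1}^k N^{-m}K_m(\tilde z,\tilde x)\,[t^{k-m}]N(t)^m. \tag{4}$$
*Each of the lists $(z,x,F,F_1,\dots,F_d)$ and $(\tilde z,\tilde x,K,K_1,\dots,K_d)$, the latter evaluated at $(\tilde z,\tilde x)$, consists of polynomials in $1/N$ and the entries of the other.*

*Proof.* A map of $F$ arises in a unique way from its root block, by inserting into each corner either a map of $F$ or nothing [13]. The root faces of the inserted maps merge with the surrounding face, and the degrees add. Their other faces are unchanged. A non-root face of degree $\ell$ in the block therefore receives the weight
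$$\sum_{j\ge0}x_{\ell+j}[t^j]N(t)^\ell=N^\ell+\hat x_\ell-1=N^\ell\tilde x_\ell,$$
where $\hat x_\ell=\tilde x_\ell=1$ for $\ell>d$. A block with $n$ edges and root degree $m$ has $2n-m$ corners in non-root faces. Hence
$$N(t)=1+\sum_m K_m(\tilde z,\tilde x)\,\big(tN(t)/N\big)^m.$$
Setting $t=1$ gives $F=K(\tilde z,\tilde x)$, and extracting $[t^k]$ gives (4).

Every non-root face of a block is a pure polygon, and it remains one exactly when its corners stay empty. The same decomposition thus shows that $\widehat F(z,\hat x)$ solves
$$Y=K\Big(z(1+Y)^2,\ \big(1+(1+Y)^{-\ell}(\hat x_\ell-1)\big)_{\ell\le d}\Big).$$
We have just seen that $F(z,x)$ solves it too. The equation determines the coefficients of a solution $Y=O(z)$ recursively, so the two series agree.

Finally, (4) expresses $F_k-N^{-k}K_k$ through $1/N$ and the $F_m,K_m$ with $m<k$. It can therefore be solved recursively for either set of series. Likewise (3) can be solved for $x_d,x_{d-1},\dots,x_1$ in turn, and $N=1+F=1+K$. ∎

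### 3.2 Parallel edges

Let $F$ be $M_1$, $M_{2l}$, $B_1$, $B_4$, or $M_4$ without the loop. Double the root edge of a map and take the new digon as root face. This produces every map of $F$ with root degree 2 exactly once, except for the link. Hence
$$F_2=z\Big(1+\sum_kx_kF_k\Big). \tag{5}$$

**Lemma 4.** *Let $F$ be one of the four loopless families just listed, and let $K$ consist of its simple maps. With $\tilde z=F_2(z,x)$, we have $F(z,x)=K(\tilde z,x)$ and $F_k(z,x)=K_k(\tilde z,x)$ for all $k$.*

*Proof.* Draw the root face as the outer face. For two adjacent vertices, consider the edges joining them together with the bounded regions these edges enclose. This set is a single edge or a disc bounded by two edges, so it carries a loopless map of outer degree 2. Two such sets are nested or share at most a vertex. Replacing each maximal one by an edge gives a simple map, the *core*.

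Conversely, substituting loopless maps of root degree 2 for the edges of a simple map produces each loopless map once. The faces of the result are the faces of the core and the non-root faces of the pieces, with their vertex sequences unchanged. By the facts in Section 2.2, the result lies in $F$ exactly when the core and all the pieces do. So each edge of the core has weight $F_2$, and its faces keep their degrees. ∎

### 3.3 Patterns

Let $F$ and $\mathfrak p$ be as in part 3 of Theorem 2. Suppose that $\mathfrak p$ has boundary length $\ell$ and $i$ inner edges. Let $r\geq1$ be the number of distinct rooted maps obtained by moving its root along the boundary.

**Lemma 5.** *If $\mathfrak p$ occurs in some map of $F$, then*
$$F^{\mathfrak p}(z,x_{\mathfrak p})=\widehat F\big(z,\,1+rz^i(x_{\mathfrak p}-1)\big),$$
*where only pure $\ell$-gons are marked in $\widehat F$.*

*Proof.* The left side counts maps with a selected set of occurrences, each of weight $x_{\mathfrak p}-1$. These occurrences have disjoint interiors, which do not contain the root edge. Erasing the interiors leaves a map with a selected set of non-root pure $\ell$-gons. Conversely, each such polygon can be filled in $r$ ways, using $i$ edges.

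It remains to check that erasing and filling preserve $F$. By Section 2.2, $F$ is defined by forbidding some of the following: loops, edges with the same face on both sides, faces with two corners at one vertex, and faces of odd degree. Since $\mathfrak p$ occurs in $F$, none of its edges or inner faces is forbidden. Neither is the empty $\ell$-gon: it is bounded by a cycle of $\mathfrak p$, and $\ell$ is even if all inner faces of $\mathfrak p$ have even degree. The rest of the map is unaffected. ∎

## 4 Transferring singularities

We use the coordinates $(s,\xi)$ of Section 2.1. The symbol $O(s^k)$ stands for $s^k$ times an analytic function of $(s,\xi)$.

**Theorem 6.** *Let $f=g+hw^{3/2}$ be a vector of $n$ elements of $\mathcal O_w$ with $\det Dg(p_0)\ne0$. Put $\tilde w=w\circ g^{-1}$ and $\tilde\xi=\xi\circ g^{-1}$. Then $q=f(p)$ defines an invertible analytic change of variables from $(w^{1/2},\xi)$ to $(\tilde w^{1/2},\tilde\xi)$, and it identifies $\mathcal O_w$ with $\mathcal O_{\tilde w}$. In particular, its inverse has the form*
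$$p=G(q)+H(q)\,\tilde w(q)^{3/2}$$
*with $G,H$ analytic. On $\tilde w=0$ we have $DG=(Dg)^{-1}$ and $H=-(Dg)^{-1}h$, the right sides being evaluated at $g^{-1}(q)$.*

*Proof.* Since $q=g(p)+s^3h(p)$, Taylor's formula gives
$$g^{-1}(q)=p+s^3(Dg)^{-1}h+O(s^6). \tag{6}$$
Hence $\tilde w=s^2+O(s^3)$ and $\tilde\xi=\xi+O(s^3)$. So $\tilde w$ has the analytic square root
$$\tilde s=s\sqrt{1+O(s)}=s+O(s^2).$$
The map $(s,\xi)\mapsto(\tilde s,\tilde\xi)$ fixes $\{s=0\}$ pointwise, and its differential there is the identity. It is thus locally invertible, and $\partial_s=\partial_{\tilde s}$ on $\{s=0\}$. By (1), it identifies $\mathcal O_w$ with $\mathcal O_{\tilde w}$.

Finally, (6) can be read as $p=g^{-1}(q)-\tilde s^3(Dg)^{-1}h+O(\tilde s^4)$, which gives the formulas for $DG$ and $H$. ∎

The case $n=2$ is the inversion theorem of [9].

**Corollary 7.** *Let $f_i=g_i+h_i\,(z-\rho(x))^{3/2}$, $i=1,2$, near $(\rho(x_0),x_0)\in\mathbb C^2$. Suppose that $\alpha(x)=g_1(\rho(x),x)$ has an analytic local inverse $\beta$, and that $J=g_{1,z}g_{2,x}-g_{1,x}g_{2,z}$ is non-zero at this point. Put $R(u)=g_2(\rho(\beta(u)),\beta(u))$. Then the system $u=f_1$, $v=f_2$ has a local inverse*
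$$z=G_1+H_1\,(v-R(u))^{3/2},\qquad x=G_2+H_2\,(v-R(u))^{3/2}$$
*with $G_i,H_i$ analytic in $(u,v)$. On the curve $v=R(u)$, with $\kappa=(-\alpha'/J)^{3/2}/J\ne0$,*
$$\begin{gathered}G_{1,u}=g_{2,x}/J,\qquad G_{2,u}=-g_{2,z}/J,\\ H_1=\kappa\,(g_{1,x}h_2-g_{2,x}h_1),\qquad H_2=\kappa\,(g_{2,z}h_1-g_{1,z}h_2),\\ H_2G_{1,u}-H_1G_{2,u}=-\kappa h_2.\end{gathered} \tag{7}$$

*Proof.* Apply Theorem 6 with $w=z-\rho(x)$. The function $\tilde w$ vanishes on $v=R(u)$, where $\partial_v\tilde w=-(g_{1,x}+\rho'g_{1,z})/J=-\alpha'/J$. So $\tilde w$ is $v-R(u)$ times a unit that equals $-\alpha'/J$ on the curve. Inverting the matrix $Dg$ gives (7). ∎

**Remark 8.** In place of $J\neq0$, [9, Theorem 15] assumes that $g_{1,z}$, $g_{2,z}$, $h_1$, $h_2$ and $h_2g_{1,z}-h_1g_{2,z}$ are non-zero. It asserts that the five quantities in (7) are non-zero (the last is printed there with the subscript $z$).

For $J\ne0$, formula (7) proves this for $G_{2,u}$, $H_2$ and the last quantity, and says exactly when it holds for $G_{1,u}$ and $H_1$. No more can be proved. The system
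$$u=z+x+z^{3/2},\qquad v=z+ax+2z^{3/2}$$
satisfies the assumptions of [9] for every $a$. Yet $z=(v-u)^{2/3}$ for $a=1$, $G_{1,u}=0$ for $a=0$, and $z=2u-v$ for $a=2$. In general, an inverse of the stated form forces $DG\cdot Dg=\mathrm{Id}$ by the chain rule, so $J\ne0$ is necessary.

Dropping the five assumptions also matters for maps. In (3), $\tilde x$ is constant when $x=\mathbf 1$, so $g_{2,z}=h_2=0$ there.

We now pass from germs to generating functions.

**Corollary 9.** *Let $\tilde z=z+O(z^2)$ and $\tilde x_\ell=x_\ell+O(z)$, $1\le\ell\le d$, belong to $\mathcal A_\rho$. Suppose that on $I_\rho$, endpoint included,*
$$\tilde x=\mathbf 1,\qquad \partial\tilde z/\partial z>0,\qquad \det(\partial\tilde x/\partial x)\ne0. \tag{8}$$
*Then there is $\tilde\rho$, with $\tilde\rho(\mathbf 1)=\tilde z(\rho_0,\mathbf 1)$, such that every $\psi\in\mathbb Q[x][[z]]$ with $\psi(\tilde z,\tilde x)\in\mathcal A_\rho$ belongs to $\mathcal A_{\tilde\rho}$.*

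*Proof.* The substitution $\Phi=(\tilde z,\tilde x)$ is formally invertible. On $I_\rho$ we have $\partial\tilde x/\partial z=0$, so $D\Phi$ is block triangular and invertible there. Moreover, $\Phi$ maps $I_\rho$ bijectively onto the segment $[0,\tilde z(\rho_0,\mathbf 1)]\times\{\mathbf 1\}$. Hence $\Phi^{-1}$, and with it $\psi=(\psi\circ\Phi)\circ\Phi^{-1}$, continues analytically along this segment, endpoint excluded.

At the endpoint, Theorem 6 with $w=\rho(x)-z$ gives $\psi\in\mathcal O_{\tilde w}$. There $\partial\tilde w/\partial\tilde z=-(\partial\tilde z/\partial z)^{-1}\ne0$. By the implicit function theorem, $\tilde w$ is a unit times $\tilde\rho(\tilde x)-\tilde z$ for an analytic function $\tilde\rho$.

Finally, the $d+2$ series $\tilde z,\tilde x_1,\dots,\tilde x_d,\psi\circ\Phi$ are algebraic over a field of transcendence degree $d+1$. They therefore satisfy a non-trivial polynomial relation. Substituting $\Phi^{-1}$ in it shows that $\psi$ is algebraic. ∎

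## 5 Applications: proof of Theorem 2

We first show that all the families are good. At $x=\mathbf 1$, Lemmas 3 and 4 read
$$F(z)=K(\tilde z),\qquad \tilde z=z(1+F(z))^e,$$
with $e=2$ and $e=1$ respectively. Taking the logarithmic derivative of the second equation gives
$$\frac1{\tilde zK'(\tilde z)}=\frac1{zF'(z)}+\frac e{1+F(z)}. \tag{9}$$

Suppose that $F\in\mathcal A_\rho$ and $K\in\mathcal A_{\tilde\rho}$, with corresponding endpoints. Then $F'$, $K'$ and $d\tilde z/dz$ have finite positive limits there. Differentiating (9) shows that $F''$ is unbounded if and only if $K''$ is. By (2), the non-vanishing of $h$ thus transfers in both directions. In Sections 5.1 to 5.3 we need only check membership in the rings.

### 5.1 2-connected maps

Let $(F,K)$ be $(M_1,M_4)$ or $(B_1,B_4)$. The family $F$ is good by Proposition 1, and $N\ge1$ on $I_\rho$. By Lemma 3, the series $\tilde z$, $\tilde x_\ell$, $K(\tilde z,\tilde x)$ and $K_k(\tilde z,\tilde x)$, $k\le d$, lie in $\mathcal A_\rho$.

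On $I_\rho$, formula (3) gives $\tilde x=\mathbf 1$ and $\partial\tilde z/\partial z\ge1$, and $\partial\tilde x/\partial x$ is triangular with diagonal entries $N^{-\ell}$. Corollary 9 applies, so $M_4$ and $B_4$ are good.

Since $F'$ stays finite, (9) also yields
$$2\tilde zK'(\tilde z)-K(\tilde z)<1\quad\text{on }I_{\tilde\rho}. \tag{10}$$

### 5.2 Loopless and bridgeless maps

Now let $K$ be $M_4$ without the loop, $M_4$ without the link, or $B_4$ without the link. Only a monomial has been removed, so $K$ is good with the same $\tilde\rho$. The left side of (10) decreases by $\tilde z$, so (10) still holds.

The family $F$ of Lemma 3 is now $M_{2l}$, $M_{2b}$ or $B_3$. Take $(\tilde z,\tilde x)$ as the independent variables. By that lemma, $z,x_\ell,F,F_1,\dots,F_d$ then lie in $\mathcal A_{\tilde\rho}$. On $I_{\tilde\rho}$ we have $x=\mathbf 1$, the matrix $\partial x/\partial\tilde x$ is triangular with diagonal entries $N^\ell$, and
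$$\frac{\partial z}{\partial\tilde z}=\frac{d}{d\tilde z}\,\frac{\tilde z}{(1+K)^2}=\frac{1+K-2\tilde zK'}{(1+K)^3}>0.$$
Corollary 9, with the two sets of variables exchanged, shows that $F$ is good.

### 5.3 Simple maps

The four families $F$ of Lemma 4 are now known to be good. Take $\tilde z=F_2\in\mathcal A_\rho$ and $\tilde x=x$. By (5), $\tilde z=z+O(z^2)$, and $\tilde z=z(1+F)$ on $I_\rho$, so (8) holds. By Lemma 4 and Corollary 9, the families $M_3,B_2,M_5,B_5$ are good.

### 5.4 Polygons and patterns

For the 2-connected families $\widehat F=F$. Every other family is defined by its blocks, so Lemma 3 gives $\widehat F(z,\hat x)=F(z,x)\in\mathcal A_\rho$. The substitution $(z,\hat x)$ satisfies the hypotheses of Corollary 9, since on $I_\rho$ we have $\hat x=\mathbf 1$ and $\partial\hat x/\partial x$ is triangular with unit diagonal. Hence $\widehat F\in\mathcal A_{\hat\rho}$ with $\hat\rho(\mathbf 1)=\rho_0$. As $\widehat F(z,\mathbf 1)=F(z,\mathbf 1)$, it has a moving $3/2$-singularity by (2).

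For parts 1 and 2 of the theorem, choose $d\ge\max L$ and set $x_\ell=1$ for $\ell\notin L$. The local expansion restricts. Algebraicity is preserved too: before setting $x_\ell=1$, divide the polynomial equation by the largest power of $x_\ell-1$ that divides it.

For part 3, if $\mathfrak p$ never occurs in $F$, then $F^{\mathfrak p}=F(z,\mathbf 1)$ and we are done. Otherwise apply part 2 with $L=\{\ell\}$, and then Lemma 5. The substitution in that lemma is birational, so $F^{\mathfrak p}$ is algebraic. It fixes the segment $x_{\mathfrak p}=1$ and gives $F^{\mathfrak p}\in\mathcal O_w$ at the endpoint, with
$$w=\hat\rho\big(1+rz^i(x_{\mathfrak p}-1)\big)-z.$$
Since $w=\rho_0-z$ at $x_{\mathfrak p}=1$, the function $w$ is a unit times $\rho_{\mathfrak p}(x_{\mathfrak p})-z$ for an analytic $\rho_{\mathfrak p}$. Finally, $F^{\mathfrak p}(z,1)=F(z,\mathbf 1)$, so (2) applies again. This proves Theorem 2. ∎

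## Appendix: Proof of Proposition 1

For $M_1$, put $\gamma_k=x_k$. For $B_1$, put $\gamma_k=x_k$ for even $k$ and $\gamma_k=0$ for odd $k$. Let $\Delta(t)=(1-St)^2-4Rt^2$, and define polynomials $P_j,P_j^+$ in $R,S$ by
$$\Delta^{-1/2}=\sum_{j\ge0}P_jt^j,\qquad \Delta^{1/2}=1-St-2Rt^2\sum_{j\ge0}P_j^+t^j.$$

We use the exact enumeration of maps by face degrees, which goes back to [2], in the form given by Bouttier and Guitter [3, Section 1.2]. We take their face weights to be $\gamma_kz^{k/2}$ and multiply their $R,S$ by $z,z^{1/2}$. Their result is then the following. Let $R,S=O(z)$ be the power series determined by
$$S=z\sum_{k\ge1}\gamma_kP_{k-1},\qquad 2R+S^2=2z+z\sum_{k\ge1}\gamma_kP_k. \tag{11}$$
Then, for $n\ge0$ and with $F_0=1$,
$$F_n=R\sum_{q\ge0}a_qP^+_{n+q},\qquad a_q=\frac{\delta_{q,0}}z-\sum_{j\ge0}\gamma_{q+j+2}P_j. \tag{12}$$
For $B_1$ we have $S=0$, and all terms $F_j,P_j,P_j^+,a_j$ of odd index vanish.

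**A local parameter.** Put $\sigma=\Delta(1)^{1/2}$. Then $4R=(1-S)^2-\sigma^2$, $\sum_jP_j=1/\sigma$ and $2R\sum_jP_j^+=1-S-\sigma$. The system (11) becomes
$$S=z\,(1/\sigma+\cdots),\qquad 2R+S^2=z\,(1+1/\sigma+\cdots),$$
where the dots are polynomials in $R,S,x$ that vanish at $x=\mathbf 1$. For $B_1$, the first equation is replaced by $S=0$.

For $M_1$ at $x=\mathbf 1$, eliminating $z$ gives $(3S-1+\sigma)(S-1-\sigma)=0$. The root $S=(1-\sigma)/3$ is simple for $\frac12\le\sigma\le1$. In both cases, therefore, $z,R,S$ are algebraic functions of $(\sigma,x)$ that are analytic near $[\frac12,1]\times\{\mathbf 1\}$, and
$$z(\sigma,\mathbf 1)=\sigma(1-\sigma)/c,\qquad c=3\text{ for }M_1,\quad c=2\text{ for }B_1.$$

Near $\sigma=1$ this is the power series solution of (11). As $\sigma$ decreases to $\frac12$, $z$ increases to a non-degenerate maximum $\rho_0=1/(4c)$, with non-zero derivative until then. Expanding $z$ about its critical point in $\sigma$ gives $z=\rho(x)-s^2$, where $(s,x)$ are analytic coordinates at $(\frac12,\mathbf 1)$.

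For $q\ge d$ (and $q$ even, for $B_1$) we have $a_q=-1/\sigma$. So (12) makes $F_n$ a polynomial in $x,1/z,R,S,\sigma,1/\sigma$. Thus $F_n$ is algebraic, continues along $I_\rho$, and is analytic in $(s,x)$ at the endpoint.

**No linear term.** We compare powers of $t$, as is usual when differentiating such formulas in matrix models [10]. At the endpoint, $(R,S)$ is $(\frac19,\frac16)$ or $(\frac3{16},0)$, so $\Delta$ has no zero in $|t|\le1.1$. In the annulus $1<|t|<1.1$, put
$$V=\frac1z-\sum_{k\ge1}\gamma_kt^{2-k},\qquad A=\sum_{q\ge0}a_qt^{-q}.$$

By (11) and the definition of $a_q$, the Laurent series $V\Delta^{-1/2}$ equals $A+2t^2$ plus powers $t^m$ with $m\ge3$. Hence $V-A\Delta^{1/2}$ contains only powers $t^m$ with $m\ge2$. By (12), its coefficient of $t^{n+2}$ is $2F_n$, so
$$2t^2N(t)=V-A\Delta^{1/2}.$$

Let a dot denote $\partial_s$ at $s=0$, with $x$ fixed. Since $\dot z=0$, we have $\dot V=0$, and therefore
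$$2t^2\dot N(t)\,\Delta^{1/2}=-\dot A\,\Delta-\tfrac12A\,\dot\Delta.$$
The left side contains only powers $t^m$ with $m\ge3$, and the right side only powers with $m\le2$. Both sides vanish, so $\dot F_n=0$ for all $n$. By (1), $F_n\in\mathcal A_\rho$.

**Conclusion.** By (5), $F=F_2/z-1-\sum_{k\le d}(x_k-1)F_k$ also lies in $\mathcal A_\rho$. Its coefficient $h(\rho_0,\mathbf 1)$ is non-zero by the classical formulas [13]
$$1+M_1(z,\mathbf 1)=\frac{18z-1+(1-12z)^{3/2}}{54z^2},\qquad 1+B_1(z,\mathbf 1)=\frac{8z^2+12z-1+(1-8z)^{3/2}}{32z^2}.\qquad ∎$$
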